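# The exact dimension of heteroclinic intersections for heterochaos horseshoe maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saiki, Takahasi and Yorke showed that the heteroclinic set of a heterochaos horseshoe map is robustly nonempty under a thickness condition. They bounded its dimension from below when the thicknesses are very large. We determine this dimension. Suppose the two central Cantor sets are interleaved, non-resonant and of thickness greater than $1+\sqrt2$. Then the dimension equals $d_1+d_2-1$, where $d_1,d_2$ are their dimensions, and it is continuous at the affine model under $C^{1+\chi}$ perturbations. The main step is a sharp gap lemma: the Shmerkin–Wu upper bound is attained in *every* interleaved position. Assuming only non-resonance and $d_1+d_2>1$, we also prove that the difference of two middle Cantor sets contains intervals for almost every scaling.

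## 1. Introduction

### 1.1 Setting

A *heterochaos horseshoe map* [STY] is a diffeomorphism $f_0$ of $\mathbb R^3$ mapping four disjoint boxes $A,B,C,D$ affinely onto disjoint boxes $A^*,B^*,C^*,D^*$. Write a box as $X=X_u\times X_c\times X_s$. Here $D$ is a $u$-translate of $A$, and $D^*$ is a $c$-translate of $A^*$. Likewise $C$ is a $c$-translate of $B$, and $C^*$ is an $s$-translate of $B^*$. With $\Subset$ denoting inclusion in the interior, the stretching conditions of [STY] read
$$A_u,D_u,B_u\Subset A_u^*\cap B_u^*,\qquad A_s^*,B_s^*,C_s^*\Subset A_s\cap B_s,$$
$$A_c^*\Subset A_c\cap B_c,\qquad D_c^*\Subset A_c\cap C_c,\qquad A_c,B_c,C_c\Subset B_c^*.$$

The Jacobian is $\operatorname{diag}(\lambda_u,\lambda,\lambda_s)$ on $A\cup D$ and $\operatorname{diag}(\mu_u,\mu^{-1},\mu_s)$ on $B\cup C$, with positive entries. Necessarily $\lambda,\mu<1/2$. We call $f_0$ *dominated* if $\lambda_s<\lambda$ and $\mu_u>\mu^{-1}$. This is weaker than the "dimension reducibility" assumed in [STY], which requires $\lambda_s<\lambda^2$ and $\mu_u>\mu^{-2}$.

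For $f$ near $f_0$, let $\Gamma,\Sigma,\Lambda$ be the maximal invariant sets in $A\cup D$, in $B\cup C$, and in all four boxes. Put
$$\mathscr H(f)=W^u(\Gamma)\cap W^s(\Sigma)\cap\Lambda .$$

Let $K_\lambda=\{(1-\lambda)\sum_{k\ge1}\omega_k\lambda^{k-1}:\omega_k=\pm1\}$. The central maps $A_c\to A_c^*,D_c^*$ generate a Cantor set $K_1$. The inverse central maps $B_c^*\to B_c,C_c$ generate a Cantor set $K_2$. After an affine change of $x_c$,
$$K_1=K_\lambda,\qquad K_2=sK_\mu+t,\qquad s>0 .$$
Their thicknesses, which equal the numbers $a_1,a_2$ of [STY], and their dimensions are
$$a_1=\frac{\lambda}{1-2\lambda},\qquad a_2=\frac{\mu}{1-2\mu},\qquad d_i=\frac{\log 2}{\log(2+1/a_i)} .$$
Put $a=\min(a_1,a_2)$ and $\beta=d_1+d_2-1$. Throughout, $\dim$ is Hausdorff dimension.

Two Cantor sets are *interleaved* if each meets the interior of the convex hull of the other. The pair $(\lambda,\mu)$ is *non-resonant* if $\log\lambda/\log\mu\notin\mathbb Q$. We call it *branching* if $a_1a_2>1$ and every interleaved pair $K_\lambda$, $sK_\mu+t$ has uncountable intersection. This holds whenever $a>1+\sqrt2$ (Lemma 6).

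### 1.2 Previous results

Theorems A and B of [STY] give $\mathscr H(f)\neq\emptyset$ and a heterodimensional cycle for all $f$ in a $C^2$ neighbourhood of $f_0$, provided $a_1a_2>1$. Theorem C, based on [HKY], gives
$$(1+a^{-1/2})^{-1}<\dim\mathscr H(f)<1$$
when $a$ exceeds an unspecified constant.

For the underlying problem on Cantor sets, the best results I know are these.

* Falconer and Yavicoli [FY] give a lower bound of the form $1-O(1/a)$ for very thick sets, with a non-sharp constant.
* Shmerkin [S1] and Wu [Wu] prove $\dim(K_1\cap K_2)\le\max(\beta,0)$ in the non-resonant case.
* Matching lower bounds are almost-everywhere statements. They go back to Marstrand [Ma]; see [JS, JLX] for recent ones. They apply neither to a prescribed position nor to open sets of maps.
* Palis conjectured that generically $\beta>0$ forces an interval in $K_1-K_2$. Moreira and Yoccoz [MY] proved this for nonlinear Cantor sets. For affine ones, typical absolute continuity is known [SS], and Takahashi [T] creates intervals using a larger class of perturbations. The case of middle Cantor sets is listed as open in [ACM].

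### 1.3 New results

**Theorem 1.** *Let $f_0$ be a dominated heterochaos horseshoe map and let $0<\chi\le1$. Limits are taken as $f\to f_0$ in $C^{1+\chi}$, with $f=f_0$ allowed.*

**(a)** *Suppose $K_1,K_2$ are interleaved and $(\lambda,\mu)$ is non-resonant. If $a>1+\sqrt2$, or more generally if $(\lambda,\mu)$ is branching, then*
$$\dim\mathscr H(f_0)=\lim_{f\to f_0}\dim\mathscr H(f)=d_1+d_2-1 .$$

**(b)** *If $K_1,K_2$ are interleaved and $a_1a_2>1$, then $\mathscr H(f)\ne\emptyset$ for all $f$ near $f_0$, and $\Gamma,\Sigma$ form a $C^{1+\chi}$-robust heterodimensional cycle. If also $a$ is large then, with or without resonance and with absolute constants,*
$$\liminf\dim\mathscr H(f)\ge d_1+d_2-1-O(a^{-2}\log a).$$

**(c)** *Always $\dim W^u(\Gamma)\to1+d_1$, $\dim W^s(\Sigma)\to1+d_2$ and $\limsup\dim\mathscr H(f)\le\min(d_1,d_2)$. In the non-resonant case $\limsup\dim\mathscr H(f)\le\max(\beta,0)$.*

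**(d)** *Suppose only that $(\lambda,\mu)$ is non-resonant and $\beta>0$. For almost every $s$, we have $\dim\mathscr H(f_0)=\beta$ whenever $t$ lies in the open set $O_s$ of Theorem 3.*

Since $\beta>1-1/(a\log2)$, part (b) improves Theorem C of [STY] even in the resonant case. For non-resonant pairs with $a_1,a_2\approx100$, the formula in Theorem C gives the range $(0.909,1)$, while the true value is about $0.9857$.

The two results on Cantor sets behind Theorem 1 are the following.

**Theorem 2 (sharp gap lemma).** *If $(\lambda,\mu)$ is non-resonant and branching, then every interleaved pair satisfies $\dim\big(K_\lambda\cap(sK_\mu+t)\big)=\beta$.*

**Theorem 3.** *Let $(\lambda,\mu)$ be non-resonant with $\beta>0$. Let $\nu_s$ be the image of the natural probability measure on $K_\lambda\times K_\mu$ under $(x,y)\mapsto x-sy$. For almost every $s>0$, $\nu_s$ has a Hölder continuous density. The open set $O_s$ where this density is positive is dense in $K_\lambda-sK_\mu$, and $\dim\big(K_\lambda\cap(sK_\mu+t)\big)=\beta$ for every $t\in O_s$.*

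Theorem 3 proves Palis' conjecture for middle Cantor sets when the scaling is counted among the generic parameters.

**Scope.** Non-resonance is needed in Theorem 1(a), since $K_1=K_2$ gives dimension $d_1>\beta$. In Theorem 3, "almost every" cannot be replaced by "every" [NPS]. For $f\ne f_0$ the dimension is determined only up to an error tending to zero. I do not claim that (d) is robust under perturbation.

**Two points about [STY].** First, $\Lambda$ is defined there with $B^*\cup C^*$ in place of $B\cup C$. I read this as a misprint, since no orbit passes directly from $A\cup D$ to $B^*\cup C^*$.

Second, interleaving is used there as evident, but it has to be assumed. Take $B_c^*=[-1,1]$, $C_c=-B_c=[0.01,0.81]$, $A_c=[-0.1,0.1]$ and $D_c^*=-A_c^*=[0.015,0.095]$. Then $a_1=a_2=2$, but $A_c$ lies in a gap of $K_2$, so $\mathscr H(f_0)=\emptyset$.

### 1.4 Tools and credit

Write $|X|$ for Lebesgue measure and $\mathcal N_\delta(X)$ for the number of $\delta$-grid cubes meeting $X$. We use two deep published results.

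**Theorem W** ([Wu, Theorem 1.3]; also [S1]). *If $(\lambda,\mu)$ is non-resonant, then $\dim(K_\lambda\cap(sK_\mu+t))\le\max(\beta,0)$ for all $s\neq0$ and all $t$.*

The second is Shmerkin's refinement of Bourgain's projection theorem. It is needed only for Theorem 3.

**Theorem S** ([S2, Theorem 1.7], planar linear case). *For each $\zeta>0$ there is $\eta_0>0$ such that the following holds for small dyadic $\delta$. Let $X\subset[0,1]^2$ be a union of $\delta$-grid squares with $|X\cap U|\le\delta^\zeta|X|$ for every disc $U$ of radius $|X|^{1/2}$. Let $\rho$ be a probability measure on $[-1,1]$ with $\rho(I)\le\delta^{-\eta_0}|I|^\zeta$ for all intervals with $|I|\ge\delta$. Then, for $y$ outside a set of $\rho$-measure at most $\delta^{\eta_0}$, every $X'\subset X$ with $|X'|\ge\delta^{\eta_0}|X|$ satisfies*
$$\mathcal N_\delta\{q+py:(p,q)\in X'\}\ge\delta^{-\eta_0}\mathcal N_\delta(X)^{1/2}.$$

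Rounding a scale to a dyadic one changes only constants, and we do so silently.

Renormalisation of relative positions and recurrent sets come from [MY]. The energy estimate in §3.2 is that of Marstrand and Kaufman. The compactness argument in Lemma 4 is in the style of Furstenberg. Lemma 8 is a high–low estimate in the sense of Guth, Solomon and Wang. Iterating a small projection gain is reminiscent of work of Orponen, Shmerkin and Wang on radial projections. The main new arguments are the scale-doubling steps in §3.3 and §4.2.

## 2. Renormalisation

A *configuration* $z=(s,t)$ represents the pair $K_\lambda$, $sK_\mu+t$, or equivalently the line $x-sy=t$. We call $s$ its *slope* and $o(z)=1+s-|t|$ its *overlap*.

For finite or infinite words in $\pm1$, put $x_v=(1-\lambda)\sum v_k\lambda^{k-1}$ and $y_w=(1-\mu)\sum w_k\mu^{k-1}$. A *piece* is a pair $e=(v,w)$ of finite words. Its *rectangle* is the convex hull of the corresponding cylinder of $K_\lambda\times K_\mu$, and has centre $(x_e,y_e)=(x_v,y_w)$. Magnifying the rectangle gives the configuration
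$$R_ez=\Big(s\mu^{|w|}\lambda^{-|v|},\ \lambda^{-|v|}(t-x_e+sy_e)\Big).$$
The line of $z$ meets the rectangle exactly when $o(R_ez)\ge0$.

Put
$$s_0=\frac{1-\lambda}{1-\mu},\qquad J=[\mu s_0,s_0),\qquad J^+=[\mu s_0/2,\,2s_0],\qquad\delta_n=\lambda^n .$$
For $s\in J^+$ and $n\ge1$ (also $n=0$ if $s\in J$), there is a unique $j_n(s)\ge0$ with $s\mu^{j_n(s)}\lambda^{-n}\in J$. The pieces with $|v|=n$ and $|w|=j_n(s)$ have *level $n$*. There are $\asymp\delta_n^{-1-\beta}$ of them. Their rectangles have sides $\asymp\delta_n$ and mutual distances $\gtrsim\delta_n$. Levels add under concatenation.

On $J$, the slope of $R_ez$ for $e$ of level $n$ is $\theta^ns$, where $\theta$ is a circle rotation in the coordinate $\log s$. It is an irrational rotation in the non-resonant case. Implicit constants are independent of $n$ and of the configuration.

**Lemma 4.** *Assume non-resonance, and fix $u>\max(\beta,0)$ and $C_0>0$. For all $s\in J^+$ and all $t$, at most $O(\delta_n^{-u})$ pieces of level $n$ satisfy $|x_e-sy_e-t|\le C_0\delta_n$.*

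*Proof.* Using $O(1)$ parallel lines, it suffices to bound the number $\bar N_n(z)$ of level-$n$ rectangles meeting the line of $z$.

By Theorem W, the intersection of this line with $K_\lambda\times K_\mu$ is covered by finitely many open discs whose radii have $\sum r_i^u$ as small as we like. These discs also cover the part of $K_\lambda\times K_\mu$ near any nearby line. Each disc meets $O(1)$ rectangles of a level $n_i$ with $\delta_{n_i}\asymp r_i$.

The set $\{s\in J^+,\ o\ge0\}$ is compact. Hence there is $k$ such that each $z$ in it has a family of pieces $e$, of levels $1\le n_e\le k$, with two properties: $\sum\delta_{n_e}^u\le1$, and every level-$k$ piece meeting the line refines a member of the family. Thus $\bar N_n(z)\le\sum_e\bar N_{n-n_e}(R_ez)$ for $n>k$. Induction gives $\bar N_n\lesssim\delta_n^{-u}$. ∎

### Bad configurations

In both §3 and §4 we define uniformly bounded sets $\mathcal E_n(\eta)\subset J\times\mathbb R$ of bad configurations, increasing in $\eta>0$.

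**Property $P(\alpha)$.** There are $\eta>0$ and finite unions of intervals $G_n\subset J$, with $|J\setminus G_n|\lesssim\delta_n^\eta$, such that for all large $n$ and every interval $I$ of length $\delta_n$,
$$\mathcal N_{\delta_n}\big(\mathcal E_n(\eta)\cap((I\cap G_n)\times\mathbb R)\big)\lesssim\delta_n^{-\alpha}.$$

We may always decrease $\eta$. If $\alpha<0$, the property says that for large $n$ no bad configuration has slope in $G_n$.

To prove $P(\alpha')$ for all $\alpha'>\alpha$, it suffices to find such $\eta$ and $G_n$ with
$$\mathcal N_{\delta_n}\big(\mathcal E_n(\eta)\cap(G_n\times\mathbb R)\big)\lesssim\delta_n^{-1-\alpha}.\tag{1}$$
Indeed, the grid columns containing more than $\delta_n^{-\alpha'}$ of these squares have total width $O(\delta_n^{\alpha'-\alpha})$, and we can discard them.

### Cells

Let $\delta=\delta_n$ and fix a small constant $c_0>0$. Cut $J\times\mathbb R$ along a grid of side $c_0\delta$, and also at the single possible jump of $j_n$. Call the resulting rectangles *cells*.

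Write the points of a cell $Q$ as $z=(s_Q+\delta p,\ t_Q+\delta q)$ with $(p,q)\in[0,1]^2$. For $e$ of level $n$, the second coordinate of $R_ez$ is
$$\pi_e(p,q)=q+py_e+\text{const}(Q,e).$$

Suppose $P(\alpha)$ holds and $m\in\{n,n+1\}$. The slopes $\theta^ns$, for $z\in Q$, lie in an interval of length $O(\delta)$. So there is a set $E=E_Q\subset\mathbb R$, *independent of $e$*, such that
$$\mathcal N_\delta(E)\lesssim\delta^{-\alpha},\qquad \big(z\in Q,\ \theta^ns\in G_m,\ R_ez\in\mathcal E_m(\eta)\big)\Longrightarrow\pi_e(p,q)\in E.\tag{2}$$
Intersecting pairs of strips gives
$$\mathcal N_\delta(\pi_e^{-1}E\cap\pi_{e'}^{-1}E)\lesssim\delta^{-2\alpha}/|y_e-y_{e'}|.\tag{3}$$

## 3. The sharp gap lemma

In this section $a_1a_2>1$. Equivalently, the number
$$2h:=\mu s_0-(1-2\lambda)=\lambda-s_0(1-2\mu)=\frac{2\lambda+2\mu-3\lambda\mu-1}{1-\mu}$$
is positive. Put $\mathcal L=\{z:s\in J,\ o(z)\ge h\}$.

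### 3.1 Survival and branching

**Lemma 5.** *(i) If $\operatorname{dist}(s,J)\le h$ and $o(z)>0$, some level-one piece has $o(R_ez)\ge\min(o(z),h)/\lambda$.*

*(ii) Every interleaved configuration $z$ has a piece with $R_ez\in\mathcal L$. Every $z\in\overline{\mathcal L}$ is interleaved.*

*Proof.* (i) Appending the better of the two letters to $v$ gives overlap at least $\min(o,\ s-(1-2\lambda))/\lambda$, and $s-(1-2\lambda)\ge h$. At slope $s'$, appending the better letter to $w$ changes an overlap $o'$ to at least $\min(o',\ 1-s'(1-2\mu))$. We do this $j_1(s)$ times, always with $s'\le(s_0+h)/\lambda$. For such slopes $1-s'(1-2\mu)\ge h/\lambda$.

(ii) If $o(z)>0$ and $1-2\lambda<s<(1-2\mu)^{-1}$, each hull is longer than every bounded gap of the other set. So $z$ is interleaved. This covers $\overline{\mathcal L}$.

Now let $z$ be interleaved. If $s\ge\mu s_0$, take a point of $sK_\mu+t$ in $(-1,1)$ and a cylinder $w$ around it with $s\mu^{|w|}\in J$. The new overlap is positive, and we iterate (i).

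If $s<\mu s_0$, take a point of $K_\lambda$ in $(t-s,t+s)$ and a cylinder $v$ around it with $s\lambda^{-|v|}\in[\mu s_0,\mu s_0/\lambda)$. The new configuration is interleaved by the criterion above, and the previous case applies. ∎

Part (i) is Newhouse's gap lemma in this setting. It shows that $K_\lambda-sK_\mu$ contains an interval for $s\in J$, so $\beta\ge0$. The condition $a_1a_2>1$ survives a small decrease of $\lambda$, so in fact $\beta>0$.

The next lemma is classical in substance; see [HKY] and the work of Williams and Kraft cited there. Arguments similar to part (ii) appear in [JLX].

**Lemma 6.** *(i) If $a>1+\sqrt2$, then $(\lambda,\mu)$ is branching.*

*(ii) If $(\lambda,\mu)$ is branching, there is $k_0$ such that every $z\in\mathcal L$ has two level-$k_0$ pieces, with different words $w$, whose images lie in $\mathcal L$.*

*Proof.* (i) Here $\varrho=\min(\lambda,\mu)>\sqrt2-1$. By Lemma 5 we may take $z\in\mathcal L$. Merge the progressions $(1-\lambda)\lambda^i$ and $s(1-\mu)\mu^j$ into a sequence $u_1\ge u_2\ge\cdots$, and put $r_n=\sum_{k>n}u_k$. Intersection points correspond to expansions $t=\sum\omega_ku_k$ with $\omega_k=\pm1$.

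After $u_n$, the next term of each progression is at least $\varrho u_n$. Hence
$$r_{n+1}\ge u_n\frac{\varrho+\varrho^2}{1-\varrho}>u_n .$$
Call a prefix of length $n$ *strict* if its remainder lies in $(-r_n,r_n)$. The empty prefix is strict. The greedy rule extends any strict prefix to an expansion whose longer prefixes are all strict. Such an expansion has infinitely many sign changes.

Put $Z_i=\sum_{k>i,\ \omega_k\ne\omega_i}u_k$. At a sign change $\omega_n\ne\omega_{n+1}$,
$$Z_n+Z_{n+1}=u_{n+1}+r_{n+1}>u_n+u_{n+1}.$$
So $Z_i>u_i$ for $i=n$ or $i=n+1$. Reversing $\omega_i$ leaves the remainder $\omega_i(2u_i+r_i-2Z_i)\in(-r_i,r_i)$. Thus every strict prefix has two incomparable strict extensions, and there are uncountably many expansions.

(ii) For $z\in\overline{\mathcal L}$, choose two intersection points that are not endpoints of cylinders. At a large level, the pieces containing them have different words $w$ and positive overlaps. For nearby configurations, the same words give overlaps bounded below and slopes within $h$ of $J$. Now apply Lemma 5(i) repeatedly and use compactness. ∎

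Define
$$N_n(z)=\#\{e\text{ of level }n:R_ez\in\mathcal L\},\qquad M_n=\min_{\mathcal L}N_n\ge1 .$$
Then $N_{n+1}\ge N_n$ and $M_{n+m}\ge M_nM_m$. So for some $b\ge0$ we have $M_n=\delta_n^{-b+o(1)}$ and $M_n\le\delta_n^{-b}$.

**Proposition 7.** *(i) If $(\lambda,\mu)$ is non-resonant and branching, then $b\ge\beta$.*

*(ii) For every pair with $a$ large, $b\ge\beta-O(a^{-2}\log a)$.*

Part (i) implies Theorem 2. Starting from Lemma 5(ii), repeatedly select $M_n$ level-$n$ pieces with images in $\mathcal L$. The mass distribution principle gives dimension at least $\log M_n/\log\delta_n^{-1}$, which tends to $b$. Theorem W gives the upper bound.

To prove (i), suppose that $b<\beta$. Call a configuration bad if its count is nearly minimal:
$$\mathcal E_n(\eta)=\{z\in\mathcal L:N_n(z)\le\delta_n^{-b-\eta}\}.$$
Choose $c_0$ so that $o(R_ez)$ varies by at most $h$ on each cell, for every $e$ of level $n$. Since $1/\lambda>2$, Lemma 5(i) gives:

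$(*)$ If $z$ lies in a cell $Q$, every piece counted by $N_{n-1}(z)$ has a level-$n$ refinement $e$ with $R_eQ\subset\mathcal L$.

### 3.2 Property $P(\alpha)$ holds for some $\alpha<1$

**Two moments.** Call an interval $T$ *admissible* for $s$ if $h/2\le|T|\le h$ and $\{s\}\times T\subset\mathcal L$. We claim that
$$\int_TN_n(s,t)\,dt\gtrsim\delta_n^{-\beta},\qquad\int_J\int_{\mathbb R}N_n^2\,dt\,ds\lesssim\delta_n^{-2\beta}.\tag{4}$$

For the first bound, apply Lemma 5(i) repeatedly at the midpoint of $T$. This gives a rectangle of bounded level whose image under $x-sy$ lies in $T$. It has $\gtrsim\delta_n^{-1-\beta}$ refinements of level $n$. Each is counted on a subinterval of $T$ of length $\gtrsim\delta_n$.

For the second bound, two pieces with centres at distance $r$ are both counted on a set of area $O(\delta_n^2/\max(r,\delta_n))$. For $r\ge\delta_n$, there are $O((r/\delta_n)^{1+\beta})$ centres within $r$ of a given one. Sum over dyadic $r$, using $\beta>0$.

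Now apply Markov's inequality in $s$ and Cauchy–Schwarz in $t$. We obtain $c>0$, independent of $n$, and a set $S_n\subset J$ of $\theta$-invariant probability greater than $1/2$, with the following property. For $s\in S_n$, we have $N_n\ge c\delta_n^{-\beta}$ on a proportion at least $c$ of every admissible interval. The function $s\mapsto\int N_n^2\,dt$ is piecewise continuous, so $S_n$ can be taken to be a finite union of intervals.

**A negative moment.** For a large integer $L$, put
$$\Phi_n(s)=\sup_{T\text{ admissible}}\frac1{|T|}\int_TN_n(s,t)^{-1/L}\,dt .$$
We claim that
$$\Phi_{n+L}(s)\le\Phi_{L-1}(s)\,\Phi_n(\theta^Ls).\tag{5}$$

Divide $T$ into intervals $T'$ with lengths in $[h\delta_L/2,\ h\delta_L]$. By Lemma 5(i), each $T'$ has a set $W$ of $\max_{T'}N_{L-1}(s,\cdot)$ level-$L$ pieces that map $T'$ onto admissible intervals. On $T'$ we have $N_{n+L}\ge\sum_{e\in W}N_n\circ R_e$. By convexity,
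$$N_{n+L}^{-1/L}\le(\#W)^{-1/L}\cdot\frac1{\#W}\sum_{e\in W}(N_n\circ R_e)^{-1/L}.$$
Integrating over $T'$ and summing proves (5).

As $L\to\infty$, we have $\Phi_{L-1}\le\lambda^b+o(1)$ on $J$, and
$$\Phi_{L-1}\le(1-c)\lambda^b+c\lambda^\beta+o(1)\quad\text{on }S_{L-1}.$$
The rotation $\theta^L$ is uniquely ergodic. So for large $k$, every orbit segment of length $k$ visits $S_{L-1}$ at least $k/3$ times. Since $b<\beta$, we can fix $L$ and $\eta\in(0,1)$ so that (5) gives $\Phi_{kL}\le\lambda^{k(b+2\eta)}$ for all large $k$.

Take $k=\lfloor(n-1)/L\rfloor$. Markov's inequality gives, for every $s\in J$,
$$\big|\{t:(s,t)\in\mathcal L,\ N_{n-1}(s,t)\le\delta_n^{-b-\eta}\}\big|\lesssim\delta_n^{\eta/L}.$$
By $(*)$, the inequality $N_{n-1}\le\delta_n^{-b-\eta}$ holds throughout any cell meeting $\mathcal E_n(\eta)$. In each column, all but $O(1)$ of these cells lie inside $\mathcal L$. Hence $P(1-\eta/L)$ holds.

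### 3.3 Doubling the scale

We show that for $\alpha\ge0$, property $P(\alpha)$ implies $P(\alpha')$ for every $\alpha'>(3\alpha-1)/2$.

Let $\eta$ and $G_n$ be given by $P(\alpha)$. Let $\delta=\delta_n$, $m\in\{n,n+1\}$ and
$$\mathcal B=\{z\in\mathcal E_{n+m}(\eta/4):s\in G_n,\ \theta^ns\in G_m\}.$$
For $z\in\mathcal B$,
$$\sum_{e\text{ of level }n,\ R_ez\in\mathcal L}N_m(R_ez)\le N_{n+m}(z)\lesssim\delta^{-2b-\eta/2}.$$
For large $n$ this has two consequences.

1. Every term is at least $M_m=\delta^{-b+o(1)}$, so $z\in\mathcal E_n(\eta)$. Therefore $\mathcal B$ meets only $O(\delta^{-1-\alpha})$ cells.
2. At most $O(\delta^{-b+\eta/2})$ pieces have $R_ez\in\mathcal L\setminus\mathcal E_m(\eta)$.

Fix a cell $Q$ meeting $\mathcal B$. Lemma 6(ii) and $(*)$ provide sets $W_1,W_2$ of level-$n$ pieces, depending only on $Q$, such that
$$\#W_i\ge M_{n-k_0-1}=\delta^{-b+o(1)},\qquad R_eQ\subset\mathcal L\quad(e\in W_1\cup W_2),$$
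and $|y_e-y_{e'}|\gtrsim1$ for all $(e,e')\in W_1\times W_2$.

By the second consequence, for each $z\in\mathcal B\cap Q$ at least half of these pairs have both $R_ez$ and $R_{e'}z$ in $\mathcal E_m(\eta)$. Double counting with (2) and (3) gives $\mathcal N_{\delta^2}(\mathcal B\cap Q)\lesssim\delta^{-2\alpha}$. Thus
$$\mathcal N_{\delta^2}(\mathcal B)\lesssim\delta^{-1-3\alpha}=(\delta^2)^{-1-(3\alpha-1)/2}.$$
Every large integer has the form $n+m$, so (1) proves the claim.

**Proof of Proposition 7(i).** Each application multiplies $1-\alpha$ by almost $3/2$. Starting from §3.2, we reach $P(\alpha)$ with $\alpha<0$ after finitely many steps.

So there is $\eta>0$ such that, for all large $n$, we have $N_n>\delta_n^{-b-\eta}$ at every point of $\mathcal L$ with slope in $G_n$. For large $n$, all sufficiently long orbit segments of $\theta^n$ spend at least half their time in $G_n$. Hence for large $k$,
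$$M_{kn}\ge M_n^{k/2}\,\delta_n^{-(b+\eta)k/2}.$$
Letting $k\to\infty$ and then $n\to\infty$ gives $b\ge b+\eta/2$, a contradiction. ∎

### 3.4 Proof of Proposition 7(ii)

Constants here are absolute. For large $a$ we have $h\asymp1$ and $j_{n+1}-j_n\le2$.

Fix $z\in\mathcal L$. Let $X_n$ and $Y_n$ be the unions of the hulls of the cylinders of $K_\lambda$ and $sK_\mu+t$ of lengths $n$ and $j_n$. Let $X_n^*$ be the union of the components of $X_n$ that meet $Y_n$, and define $Y_n^*$ symmetrically. Put $V_n=|X_n\cap Y_n|$ and $U_n=\delta_n\bar N_n(z)$. Then $U_n\asymp|X_n^*|\asymp|Y_n^*|$, $V_0\ge h$, and
$$V_n-V_{n+1}\le(1-2\lambda)|X_n^*|+\big(1-(2\mu)^{j_{n+1}-j_n}\big)|Y_n^*|\lesssim U_n/a.\tag{6}$$

Let $k=\lceil\log_2a\rceil$. For $n\ge k$, the set $X_n^*$ lies in the $2\delta_n$-neighbourhood of $Y_{n-k}^*$. Also $Y_n$ omits only a proportion $O(k/a)$ of $Y^*_{n-k}$. Together with the symmetric statement, this gives
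$$|X_n^*|,\ |Y_n^*|\le V_n+O(k/a)\,U_{n-k}.\tag{7}$$

We claim that $U_n\le C_1V_n$ for a large absolute constant $C_1$, once $a$ is large. For $n\le k$ this follows from $U_n\lesssim1$ and $V_n\ge h-O(k/a)$. If it holds below $n>k$, then (6) gives $V_{n-k}\le2V_n$. By (7), $|X_n^*|\le(1+O(C_1k/a))V_n\le2V_n$, which closes the induction.

Thus $|X_n^*|,|Y_n^*|\le(1+O(k/a))V_n$ for $n>k$, and (6) gives
$$V_{n+1}\ge2\lambda(2\mu)^{j_{n+1}-j_n}\big(1-O(k/a^2)\big)V_n .$$
Therefore $V_n/\delta_n\gtrsim\delta_n^{-\beta+O(k/a^2)}$.

Pieces with overlap below $1/(2C_1)$ contribute at most $V_n/2$ to $V_n$. So at least $V_n/(4\delta_n)$ pieces have overlap at least $1/(2C_1)$. By Lemma 5(i), each has a refinement with image in $\mathcal L$ after $O(1)$ further levels. ∎

## 4. Proof of Theorem 3

We now assume only non-resonance and $\beta>0$. Let $\mathfrak m$ be the natural measure on $K_\lambda\times K_\mu$. Fix a smooth probability density $\phi$, supported in $[-4,4]$ and positive on $[-3,3]$. Write $\phi_r=r^{-1}\phi(\cdot/r)$ and, for $s\in J$, define
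$$g_n(s,t)=\nu_s*\phi_{\delta_n}(t),\qquad F_n=g_{n+1}-g_n,\qquad\mathcal E_n(\eta)=\{|F_n|\ge\delta_n^\eta\}.$$

Self-similarity gives
$$g_{n+m}(z)=c_n(s)\sum_{e\text{ of level }n}g_m(R_ez),\qquad c_n(s)\asymp\delta_n^\beta,\tag{8}$$
and the same identity holds for $F$. By Lemma 4, for every $\epsilon>0$,
$$g_n\lesssim\delta_n^{-\epsilon},\qquad|\nabla g_n|\lesssim\delta_n^{-1-\epsilon}.\tag{9}$$

### 4.1 Two $L^2$ estimates

**Lemma 8.** *Let $\delta'\le\delta$. Suppose a probability measure on $[-1,1]^2$ gives mass $O(r^{1+\beta})$ to discs of radius $r\ge\delta$. Then its images $\nu'_s$ under $x-sy$ satisfy*
$$\int_{J^+}\|\nu'_s*(\phi_{\delta'}-\phi_\delta)\|_2^2\,ds\lesssim\delta^{1+\beta}/\delta' .$$

*Proof.* Let $\Psi$ be the autocorrelation of $\phi_{\delta'}-\phi_\delta$. It has mean zero and support in $[-8\delta,8\delta]$, with $\|\Psi\|_1\le4$ and $\|\Psi\|_\infty\lesssim1/\delta'$. Take a compactly supported Lipschitz function $\psi\ge1_{J^+}$. The integral is at most the average, over pairs of points, of
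$$\int\psi(s)\,\Psi\big(x-x'-s(y-y')\big)\,ds .$$

Pairs at distance $O(\delta)$ contribute $O(\delta^{1+\beta}/\delta')$. For a pair at distance $r\gg\delta$, the expression vanishes unless $|y-y'|\asymp r$. In that case it is $O(\delta/r^2)$, because $\Psi$ has mean zero. Since $\beta<1$, summing over dyadic $r$ gives $\sum r^{1+\beta}\delta r^{-2}\lesssim\delta^\beta$. ∎

**The starting estimate.** Lemma 8 gives $\iint F_n^2\lesssim\delta_n^\beta$. By (9), we have $|F_n|\ge\delta_n^\eta/2$ within distance $\delta_n^{1+2\eta}$ of $\mathcal E_n(\eta)$. So $\mathcal N_{\delta_n}(\mathcal E_n(\eta))\lesssim\delta_n^{\beta-2-6\eta}$. Taking $\eta<\beta/12$ in (1) proves $P(1-\beta/2)$.

**Aligned cells.** Put $\zeta=\beta/16$, $\delta=\delta_n$ and $\delta'=\delta^{1+4\zeta}$. Call a cell *aligned* if, for some $(s,t)$ within $O(\delta)$ of it, at least $\delta^{-\beta+3\zeta}$ of its level-$n$ pieces satisfy $|x_e-sy_e-t|\le\delta'$. Then
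$$\#\{\text{aligned cells}\}\lesssim\delta^{-2+4\zeta}.\tag{10}$$

To see this, apply Lemma 8 to the uniform measure on the centres of the pieces, for each of the at most two values of $j_n$. On the $\delta'$-neighbourhood of such a point $(s,t)$, the smoothing by $\phi_{\delta'}$ is $\gtrsim\delta^{-\zeta}$. The smoothing by $\phi_\delta$ is $\lesssim\delta^{-\zeta/2}$ there, by Lemma 4. So each aligned cell contributes $\gtrsim\delta'^2$ to the integral, with bounded overlap. The number of such cells is therefore $O(\delta^{1+\beta}/\delta'^3)$, which is (10).

### 4.2 Doubling the scale

Let $\eta_0$ be given by Theorem S for this $\zeta$, and put $\gamma=\min(\eta_0,\zeta)$. We show that
$$P(\alpha)\Longrightarrow P(\alpha-\gamma/3)\qquad\text{for }0\le\alpha\le1-\beta/2 .$$

Take $\eta\le\beta\gamma/100$ and $G_n$ as in $P(\alpha)$. Let $n$ be large, $m\in\{n,n+1\}$ and
$$\mathcal B=\{z\in\mathcal E_{n+m}(\eta/4):\theta^ns\in G_m\}.$$
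Fix a cell $Q$ meeting $\mathcal B$. All the functions $F_m$ vanish for $|t|>5+s_0$. Let $W$ be the set of level-$n$ pieces for which $\pi_e([0,1]^2)$ meets $[-5-s_0,\,5+s_0]$. By Lemma 4, $\#W\lesssim\delta^{-\beta-\epsilon}$.

Let $z\in\mathcal B\cap Q$ and consider (8) for $F$. The left side has modulus $\gtrsim\delta^{\eta/2}$. The terms with $R_ez\notin\mathcal E_m(\eta)$ contribute $O(\delta^{\eta-\epsilon})$ in total. Each other term contributes $O(\delta^{\beta-\epsilon})$. Taking $\epsilon=\eta/4$, at least $\delta^{-\beta+\eta}$ pieces in $W$ have $R_ez\in\mathcal E_m(\eta)$.

Let $\rho$ be the uniform probability measure on $W$. The pieces in $W$ with $y_e$ in an interval of length $\asymp\delta_k$ refine $O(1)$ pieces of level $k$. Applying Lemma 4 inside each of these gives
$$\rho\{e:y_e\in I\}\le\delta^{-2\eta}|I|^\beta\qquad(|I|\ge\delta).\tag{11}$$

In the coordinates $(p,q)$, let $X$ be the union of the $\delta$-squares meeting $\mathcal B\cap Q$. Replace the set $E$ in (2) by an $O(\delta)$-neighbourhood. Then
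$$\rho\{e:\pi_e(\xi)\in E\}\ge\delta^{2\eta}\qquad\text{for all }\xi\in X.\tag{12}$$
By Fubini's theorem, every measurable $X'\subset X$ satisfies
$$\rho\{e:|X'\cap\pi_e^{-1}E|\ge\delta^{3\eta}|X'|\}\ge\delta^{3\eta}.\tag{13}$$

By (11) and (12), for each $\xi\in X$, the pairs with $\pi_e(\xi),\pi_{e'}(\xi)\in E$ and $|y_e-y_{e'}|\ge\delta^{5\eta/\beta}$ have $\rho\times\rho$-measure $\gtrsim\delta^{4\eta}$. Double counting with (3) gives
$$\mathcal N_\delta(X)\le\delta^{-2\alpha-\gamma}.\tag{14}$$

**Claim.** *If $\mathcal N_\delta(X)\ge\delta^{-2\alpha+\gamma}$, then $Q$ is aligned.*

In this case $\mathcal N_\delta(E)\lesssim\delta^{-\gamma/2}\mathcal N_\delta(X)^{1/2}$. So (13) with $X'=X$ contradicts the conclusion of Theorem S. The hypothesis on $\rho$ holds by (11), so the hypothesis on $X$ must fail. That is, some disc $U$ of radius $r=|X|^{1/2}$ has $|X\cap U|>\delta^\zeta r^2$. Moreover,
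$$\delta^{1-\alpha+\gamma/2}\lesssim r\lesssim\delta^{1-\alpha-\gamma/2}\le\delta^{7\zeta}.$$

Apply (13) with $X'=X\cap U$. For at least $\delta^{-\beta+4\eta}$ pieces $e$, the interval $\pi_e(U)$, whose length is $\asymp r$, satisfies $|E\cap\pi_e(U)|\gtrsim\delta^{\zeta+3\eta}r$.

Since $|E|\lesssim\delta^{-\gamma/2}r$, a maximal disjoint subfamily of these intervals has $O(\delta^{-\zeta-3\eta-\gamma/2})$ members. Hence at least $\delta^{-\beta+3\zeta}$ of the maps $\pi_e$ send the centre of $U$ into a single interval of length $O(r)$, at bounded distance from $0$. In the original coordinates this says that $Q$ is aligned, because $\delta r\ll\delta'$. The claim follows.

Combining the claim with (10) and (14),
$$\mathcal N_{\delta^2}(\mathcal B)\lesssim\delta^{-2}\delta^{-2\alpha+\gamma}+\delta^{-2+4\zeta}\delta^{-2\alpha-\gamma}\lesssim(\delta^2)^{-1-\alpha+\gamma/2}.$$
By (1), $P(\alpha-\gamma/3)$ holds.

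### 4.3 Conclusion

The gain $\gamma$ depends only on $\beta$, so finitely many steps give $P(\alpha)$ with $\alpha<0$. Thus for some $\eta>0$ and all large $n$,
$$\sup_t|F_n(s,t)|\le\delta_n^\eta\quad(s\in G_n),\qquad|J\setminus G_n|\lesssim\delta_n^\eta .$$
By Borel–Cantelli, for almost every $s\in J$ the functions $g_n(s,\cdot)$ converge uniformly at an exponential rate. By (9), the limit is Hölder continuous. It is the density of $\nu_s$. So $O_s$ is open and dense in $\operatorname{supp}\nu_s=K_\lambda-sK_\mu$.

Since $\sum_k\sum_{n\ge k}\delta_n^\eta<\infty$, almost every $s$ also satisfies $\theta^ks\in G_n$ for all $n\ge k\ge k(s)$. Together with (9), this gives $\sup_{n,t}g_n(\theta^ks,t)\lesssim_{s,\epsilon}\delta_k^{-\epsilon}$.

For $t\in O_s$, take a weak limit of the measures $\phi_{\delta_n}(t-x+sy)\,d\mathfrak m(x,y)$. It is a nonzero measure on the intersection of $K_\lambda\times K_\mu$ with the line of $(s,t)$. The approximating measures give a level-$k$ rectangle the mass $c_k(s)g_{n-k}(R_ez)\lesssim\delta_k^{\beta-\epsilon}$, and the limit obeys the same bound. So the intersection has dimension at least $\beta$. Theorem W gives equality.

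For general $s>0$, choose $i,j$ with $s'=s\mu^j\lambda^{-i}\in J$. Splitting into pieces with these word lengths expresses $\nu_s$ as a finite average of affine copies of $\nu_{s'}$. All conclusions pass from $s'$ to $s$. ∎

## 5. Proof of Theorem 1

Let $\varepsilon$ be the $C^{1+\chi}$ distance from $f$ to $f_0$ on the four boxes. Orient $x_c$ so that $B_c$ is to the left of $C_c$. Label $A,B$ by $-1$ and $D,C$ by $+1$. Choose compact intervals with
$$A_u,D_u,B_u\Subset I_u\Subset A_u^*,\qquad A_s^*,B_s^*,C_s^*\Subset I_s\Subset B_s .$$

We use the standard stable manifold theory of horseshoes. The points with $x_u\in I_u$ whose iterates $f^{-1},f^{-2},\dots$ follow the itinerary $\omega$ in $A\cup D$ form a graph $\gamma^u_\omega$ over $I_u$. The points with $x_s\in I_s$ whose iterates $f^0,f^1,\dots$ follow $\omega$ in $B\cup C$ form a graph $\gamma^s_\omega$ over $I_s$. These graphs are $O(\varepsilon)$-close in $C^1$ to the segments
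$$I_u\times\{x_\omega\}\times\{\bar x_s\},\qquad\{\bar x_u\}\times\{sy_\omega+t\}\times I_s,$$
where $\bar x_s\in A_s^*$ and $\bar x_u\in B_u$ are constants.

Every intersection of a $\gamma^u$ with a $\gamma^s$ belongs to $\mathscr H(f)$. In particular,
$$\mathscr H(f_0)\supset\{\bar x_u\}\times(K_1\cap K_2)\times\{\bar x_s\}.\tag{15}$$

### 5.1 Distortion

Define the cones
$$\mathcal C^{cu}=\{2|\xi^s|\le\max(|\xi^u|,|\xi^c|)\},\qquad\mathcal C^{cs}=\{2|\xi^u|\le\max(|\xi^c|,|\xi^s|)\}.$$
Vectors in both cones satisfy $|\xi^u|,|\xi^s|\le|\xi^c|/2$.

Take two distinct orbit segments $(p_k)_{0\le k\le n}$ and $(\tilde p_k)_{0\le k\le n}$ with the same itinerary in the four boxes for $k<n$. The chords $\xi_k=p_k-\tilde p_k$ satisfy $\xi_{k+1}=T_k\xi_k$, where $T_k$ is the average of $Df$ along the chord. By domination, $T_k$ preserves $\mathcal C^{cu}$ and $T_k^{-1}$ preserves $\mathcal C^{cs}$.

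Call the pair *central* if $\xi_0\in\mathcal C^{cu}$ and $\xi_n\in\mathcal C^{cs}$. Then every $\xi_k$ lies in both cones. The *multiplier* of the pair is $\xi_n^c/\xi_0^c>0$.

**Lemma 9.** *Suppose two central pairs have the same itinerary. Let $r_k$ be the diameter of their four points at time $k$. If $\sum_{k<n}r_k^\chi=O(1)$, then the ratio of their multipliers is $1+O(\varepsilon)$, uniformly in $n$.*

*Proof.* Let $U_k$ and $S_k$ be the absolute differences, between the two pairs, of $\xi_k^u/\xi_k^c$ and of $\xi_k^s/\xi_k^c$. Both are at most $1$. The two matrices at time $k$ are $O(\varepsilon)$-close to the same dominated diagonal matrix, and they differ from each other by $O(\varepsilon r_k^\chi)$.

Put $e_k=\varepsilon(U_k+S_k+r_k^\chi)$. For a constant $\vartheta<1$,
$$S_{k+1}\le\vartheta S_k+O(e_k),\qquad U_k\le\vartheta U_{k+1}+O(e_k).$$
Summing gives $\sum(U_k+S_k)=O(1)$ for small $\varepsilon$. The logarithms of the two factors $\xi^c_{k+1}/\xi_k^c$ differ by $O(e_k)$, and $\sum e_k=O(\varepsilon)$. ∎

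**Lemma 10.** *There are positive numbers $\ell(v)$, with $\ell(\emptyset)=1$ and $\ell(v\pm)=(\lambda+O(\varepsilon))\ell(v)$, with the following property. If $p\in\gamma^u_{v\omega}$ and $\tilde p\in\gamma^u_{v\tilde\omega}$, then $p-\tilde p\in\mathcal C^{cu}$. If also $p-\tilde p\in\mathcal C^{cs}$, then*
$$p^c-\tilde p^c=\ell(v)\big(x_\omega-x_{\tilde\omega}+O(\varepsilon)\big).$$
*The same holds for stable curves, with the cones interchanged and $y$ in place of $x$. The corresponding numbers satisfy $\ell'(\emptyset)=s$ and $\ell'(w\pm)=(\mu+O(\varepsilon))\ell'(w)$.*

*Proof.* A chord of a single unstable curve lies in $\mathcal C^{cu}$, and lies in $\mathcal C^{cs}$ only if it is zero. For different curves, iterate backwards until their first symbols differ. The chord then has $c$-component $\gtrsim1$ in modulus and $s$-component $O(\varepsilon)$. So it lies in $\mathcal C^{cu}$, and cone invariance proves the first assertion.

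If also $0\ne p-\tilde p\in\mathcal C^{cs}$, the last $|v|$ steps form a central pair. Its initial $c$-component is $x_\omega-x_{\tilde\omega}+O(\varepsilon)$.

By hyperbolicity on $A\cup D$, all orbit segments with this itinerary are $O(\vartheta^k+\vartheta^{|v|-k})$-close at step $k$, for some $\vartheta<1$. So Lemma 9 applies. Let $\ell(v)$ be the multiplier of any one such central pair, for instance one ending at two points with equal $x_u$. A single step has multiplier $\lambda+O(\varepsilon)$, which gives the recursion. The stable case is symmetric. ∎

Apply Lemma 10 to points with equal $x_u$. It shows that the distance between points on two unstable curves is $\asymp|x_u-\tilde x_u|+\ell(v)$, where $v$ is the common prefix of their itineraries. So $\bigcup_\omega\gamma^u_\omega$ is bi-Hölder equivalent to $I_u\times K_\lambda$, with exponents tending to $1$ as $\varepsilon\to0$. Its iterates exhaust $W^u(\Gamma)$, hence $\dim W^u(\Gamma)\to1+d_1$. Likewise $\dim W^s(\Sigma)\to1+d_2$.

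### 5.2 Upper bounds

The set $\mathscr H(f)$ is a countable union of iterates of sets $Y$ of the following kind. For some $N$:

* $Y\subset\bigcup\gamma^u_\omega$ and $f^NY\subset\bigcup\gamma^s_\omega$;
* all points of $Y$ have the same itinerary for $N$ steps;
* $\sum_{k<N}(\operatorname{diam}f^kY)^\chi\le1$.

By Lemma 10, any two points of $Y$ form a central pair over these $N$ steps. By Lemma 9, all their multipliers are $\varkappa(1+O(\varepsilon))$ for some $\varkappa=\varkappa(Y)>0$. The error constant does not depend on $Y$.

Let $Y(v,w)$ consist of the $p\in Y$ with $p\in\gamma^u_{v\omega}$ and $f^Np\in\gamma^s_{w\omega'}$ for some tails $\omega,\omega'$. Lemma 10 gives
$$\operatorname{diam}Y(v,w)\lesssim\min\big(\ell(v),\ \ell'(w)/\varkappa\big).$$
This proves $\limsup\dim\mathscr H(f)\le\min(d_1,d_2)$.

Now assume non-resonance. Fix $u>\max(\beta,0)$ and a large $n$. Put $\sigma=\ell'(w)/(\varkappa\ell(v))$. By lengthening first $v$ and then $w$, split $Y$ into finitely many sets $Y(v,w)$ with $\sigma\in J^+$. For two points of such a set, Lemma 10 at both ends gives
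$$x_\omega-x_{\tilde\omega}=\sigma(y_{\omega'}-y_{\tilde\omega'})+O(\varepsilon).$$
So all the points $(x_\omega,y_{\omega'})$ lie within $O(\varepsilon)$ of one line of slope $\sigma$.

If $\varepsilon\le\delta_n$, Lemma 4 shows that only $O(\delta_n^{-u})$ level-$n$ pieces $(v',w')$ have $Y(vv',ww')\neq\emptyset$. Their values of $\sigma$ lie in $(1+O(n\varepsilon))J\subset J^+$, so we can iterate. This gives
$$\dim Y\le\frac{nu\log(1/\lambda)+O(1)}{n\log\big(1/(\lambda+O(\varepsilon))\big)} .$$
Letting $\varepsilon\to0$ and then $n\to\infty$ completes the proof of (c). Part (d) follows from (c), (15) and Theorem 3.

### 5.3 Lower bounds

Assume that $a_1a_2>1$ and that $K_1,K_2$ are interleaved.

**The separation function.** The projections of $\gamma^u_\omega$ and $\gamma^s_{\omega'}$ to the $(x_u,x_s)$-plane cross exactly once. Let $p$ and $q$ be the points of the two curves over the crossing, and put $\Delta(\omega,\omega')=p^c-q^c$. The curves meet exactly when $\Delta=0$. We claim that, for suitable constants $\Delta_{v,w}$,
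$$\Delta(v\omega,w\omega')=\Delta_{v,w}+\ell(v)x_\omega-\ell'(w)y_{\omega'}+O(\varepsilon)\big(\ell(v)+\ell'(w)\big).\tag{16}$$

Change $\omega$ to $\tilde\omega$, obtaining points $\tilde p,\tilde q$. Let $\hat p\in\gamma^u_{v\tilde\omega}$ have $\hat p^u=p^u$. By Lemma 10,
$$\hat p^c-p^c=\ell(v)(x_{\tilde\omega}-x_\omega+O(\varepsilon)),\qquad|\hat p-p|\lesssim\ell(v).$$
All the curves have slope $O(\varepsilon)$, so
$$|\tilde p^u-p^u|\lesssim\varepsilon|\tilde p^s-p^s|,\qquad|\tilde p^s-p^s|\lesssim\ell(v)+\varepsilon|\tilde p^u-p^u| .$$
It follows that $|\tilde p^c-\hat p^c|+|\tilde q^c-q^c|\lesssim\varepsilon\ell(v)$. Changing $\omega'$ is symmetric, and (16) follows.

**The tree.** Define the configuration
$$z(v,w)=\big(\ell'(w)/\ell(v),\ -\Delta_{v,w}/\ell(v)\big),$$
where we may take $z(\emptyset,\emptyset)=(s,t)$. Compare (16) for $(v,w)$ and for $(vv',ww')$. For pieces $e=(v',w')$ of bounded length and for bounded $z(v,w)$, we obtain
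$$z(vv',ww')=R_e\,z(v,w)+O(\varepsilon).\tag{17}$$

Let $\mathcal L^+=\{z:\operatorname{dist}(s,J)\le h,\ o(z)\ge h/2\}$. It contains a uniform neighbourhood of $\mathcal L$. By Lemma 5(i), each of its points has at least $M_{n-1}$ level-$n$ pieces with images in $\mathcal L$.

Fix $n$ and let $\varepsilon$ be small. By Lemma 5(ii) and (17), some $z(v,w)$ lies in $\mathcal L^+$. By (17) again, this pair is the root of a tree in which every vertex has $M_{n-1}$ children and all configurations lie in $\mathcal L^+$. Along each infinite branch, (16) forces $\Delta=0$. So each branch gives a point of $\mathscr H(f)$, and $\mathscr H(f)\ne\emptyset$.

The chord between two such points lies in both cones. Suppose their branches first differ in generation $k$. By Lemma 10 and $\ell'(w)\asymp\ell(v)$, their distance is $\gtrsim(\lambda-O(\varepsilon))^{nk}$. The mass distribution principle gives
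$$\dim\mathscr H(f)\ge\frac{\log M_{n-1}}{n\log\big(1/(\lambda-O(\varepsilon))\big)} .$$
Hence $\liminf\dim\mathscr H(f)\ge b$, and also $\dim\mathscr H(f_0)\ge b$. Proposition 7 and part (c) now give (a) and the estimate in (b).

It remains to close the cycle. For $f_0$, the set $W^s(\Gamma)$ contains a rectangle $\{x_u\}\times A_c\times A_s$ with $x_u\in A_u$. The set $W^u(\Sigma)$ contains a rectangle $B_u^*\times B_c^*\times\{x_s\}$ with $x_s\in B_s^*$. These rectangles meet transversally at interior points, so the intersection persists. Together with $\mathscr H(f)\neq\emptyset$, this gives the robust heterodimensional cycle. ∎
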